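\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{dfn}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The cokernel of the hyperbolic cycles on modular curves}
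\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed geodesics generate a subgroup of finite index in the homology of a modular curve with coefficients in integral binary forms of degree $2k$. Bekki and Sakamoto showed that the quotient has no ordinary part, and raised the problem of describing it as a Hecke module. We show that, up to Eisenstein terms of a local nature, it is the homology of a single finite module: binary forms modulo $k$-th powers of quadratic forms. We also give a formula for the index, and prove that in level one a prime $p\geq 13$ divides it exactly when $p\leq k$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $k\geq 1$ be an integer, let $\Gamma$ be a subgroup of finite index in $\PSL_2(\Z)$, and let $V$ be the group of integral binary forms of degree $2k$. A hyperbolic element $\gamma\in\Gamma$ fixes a primitive integral quadratic form $Q_\gamma$, unique up to sign, and so defines a class
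\begin{equation}
\label{eq:cycle}
z(\gamma):=(\gamma-1)\otimes Q_\gamma^k\ \in\ H_1(\Gamma,V),
\end{equation}
called a \emph{hyperbolic cycle}. Its pairing with a modular form $f$ of weight $2k+2$ is, up to sign, the cycle integral
$$
\int_{\tau}^{\gamma\tau}f(w)\,Q_\gamma(w,1)^k\,dw .
$$
Sums of these integrals are the Fourier coefficients of the Shintani lift of $f$ (\cite{Shi}), and their rationality properties were studied in \cite{KZ}. Katok (\cite{Kat}) proved that they determine a cusp form. Goldman and Millson (\cite{GM}) proved that the classes \eqref{eq:cycle} span the rational homology. Thus, if $Z$ denotes the subgroup generated by the hyperbolic cycles, the group
$$
C=C_k(\Gamma):=H_1(\Gamma,V)/Z
$$
is finite. Our purpose is to describe it.

The integral question arose in work of Bekki and Sakamoto on denominators of partial zeta values of real quadratic fields (\cite{BS1}). For groups between $\Gamma_1(N)$ and $\Gamma_0(N)$, they prove in \cite{BS2} that $Z$ is stable under the Hecke operators and that the $p$-ordinary part of $C$ vanishes for every prime $p$. They report calculations suggesting that $C$ itself does not vanish in general. They propose the study of $C$ as a Hecke module, and announce computations in level one for various $k$.

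The reduction of the coefficients to a line, on which their proof rests, is available only on the ordinary part. We use instead the fact that the line spanned by $Q_\gamma$ depends $p$-adically continuously on $\gamma$. With the right lattice of coefficients, this forces any cocycle which kills the hyperbolic cycles to be $p$-adically continuous too. The right lattice is smaller than $V$, and the difference accounts for the whole non-Eisenstein part of $C$.

\subsection*{Results and outline}

Put
$$
L:=\sum_{Q}\Z\cdot Q^k\subset V,\qquad A:=V/L,
$$
where $Q$ runs over all integral binary quadratic forms. The group $A$ does not depend on $\Gamma$. In Section \ref{sec:lattice} we will see that it is finite, and that the primes dividing its order are those with $p\leq k$.

In Section \ref{sec:cocycles} we will attach to each open subgroup $G$ of $\PSL_2(\Z_p)$ a group $E(G)$, defined by the continuous cohomology of $G$ alone. Write $G_p$ for the closure of $\Gamma$ in $\PSL_2(\Z_p)$, and $\mu$ for the index of $\Gamma$. The main result, proved in Section \ref{sec:main}, is:

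\begin{thm}
There is an exact sequence of finite groups
$$
H_2(\Gamma,A)\to\bigoplus_pE(G_p)\to C\to H_1(\Gamma,A)\to L_\Gamma\to V_\Gamma\to A_\Gamma\to 0 .
$$
If $\Gamma$ is torsion-free, then
$$
|C|=|A|^{\mu/6}\cdot\frac{|V_\Gamma|}{|L_\Gamma|}\cdot\prod_p|E(G_p)|.
$$
If $\Gamma$ is the image of a group between $\Gamma_1(N)$ and $\Gamma_0(N)$, then for every non-Eisenstein maximal ideal $\m$ of the Hecke algebra there is an isomorphism of Hecke modules
$$
C_\m\cong H_1(\Gamma,A)_\m .
$$
\end{thm}

There is no hypothesis on the residue characteristic of $\m$ or on its slope. In Section \ref{sec:local} we will show that $E(\PSL_2(\Z_p))=0$ when $p\geq 5$ and $p>k$. In the remaining cases we do not evaluate the local term $E(G)$ in closed form. It can be non-zero (Remark \ref{rem:example}).

In Section \ref{sec:lower} we will construct classes which kill all the hyperbolic cycles. Together with the results above, they give:

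\begin{thm}
Let $\Gamma=\PSL_2(\Z)$. A prime $p\geq 13$ divides $|C|$ if and only if $p\leq k$. If $k>402$, the same is true for every prime $p$.
\end{thm}

They also show that the index grows very quickly with the weight:

\begin{thm}
For fixed $\Gamma$ and $k\to\infty$, we have $\log|C_k(\Gamma)|\geq(\mu/6+o(1))\,k^2$.
\end{thm}

\subsection*{Some conventions}

Let $V_n\subset\Z[X,Y]$ be the group of forms of degree $n$, so that $V=V_{2k}$. As in \cite{BS2}, an integer matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $(gP)(X,Y)=P(dX-bY,-cX+aY)$. This action preserves $L$. A subscript $\Gamma$ denotes coinvariants.

When a prime $p$ is fixed, we put $\Vb_n=V_n/pV_n$, $\Vb=V/pV$ and $M^\vee=\Hom(M,\Q_p/\Z_p)$. We identify $\Vb^\vee$ with the linear dual of $\Vb$. For any $\Gamma$-module $M$ we have $H^1(\Gamma,M^\vee)=H_1(\Gamma,M)^\vee$. If $\gamma$ fixes $v\in M$, the value of a cocycle $c$ on $(\gamma-1)\otimes v$ is $\langle c(\gamma),v\rangle$, up to sign.

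By $\PSL_2(\Z_p)$ we mean $\SL_2(\Z_p)/\{\pm1\}$, and $K_n$ is the image in it of the principal congruence subgroup of level $p^n$. We will use
$$
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}\quad(\lambda\in\F_p^\times),\qquad\theta=X^pY-XY^p .
$$

The irreducible representations of $\GL_2(\F_p)$ in characteristic $p$ are the $\Vb_r\otimes\det^s$ with $0\leq r\leq p-1$. For $p$ odd, those of $\PSL_2(\F_p)$ are the $\Vb_r$ with $r$ even in this range. For $n\geq p+1$, multiplication by $\theta$ and evaluation give an exact sequence
\begin{equation}
\label{eq:theta}
0\to\Vb_{n-p-1}\otimes\det\to\Vb_n\to I_n\to0,
\end{equation}
where $I_n$ is the space of functions on $\F_p^2\setminus\{0\}$ which are homogeneous of degree $n$. It has length two under $\SL_2(\F_p)$. These facts can be found in \cite{Glo} and \cite{AS}.

The group $\Gamma$ is a free product of cyclic groups of orders $2$, $3$ and $\infty$. Hence for $p\geq5$ its $H^2$ and $H_2$ vanish on $p$-primary modules, and for a finite $\F_p[\Gamma]$-module $M$ we have
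\begin{equation}
\label{eq:euler}
\dim H^1(\Gamma,M)-\dim M^\Gamma=\frac{\mu}{6}\dim M-\sum_e\Big(\dim M^e-\frac{\dim M}{|e|}\Big),
\end{equation}
where $e$ runs over the finite factors. The same formula holds over $\Q$.

Finally, suppose that $\Gamma$ is the image of a group between $\Gamma_1(N)$ and $\Gamma_0(N)$. Let $T_\ell$ be the double coset operator of $\left(\begin{smallmatrix}1&0\\0&\ell\end{smallmatrix}\right)$. The Hecke algebra $\T$ is the polynomial ring in the $T_\ell$, where $\ell$ runs over the primes outside a fixed finite set, which may be empty.

\begin{dfn}
A maximal ideal $\m\subset\T$ of finite index is Eisenstein if there is an integer $n\geq 1$ such that $T_\ell-\ell-1\in\m$ for all primes $\ell\equiv1\pmod n$.
\end{dfn}

\section{The lattice spanned by powers of quadratic forms}
\label{sec:lattice}

This section collects what we need about the module $A$. We write $r_p$ for the dimension of $A/pA$.

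\begin{lemma}
\label{lem:polar}
We have $k!\,V\subset L$. In particular $A$ is finite, and $r_p=0$ for $p>k$.
\end{lemma}
\begin{proof}
Every monomial of degree $2k$ is a product of $k$ quadratic forms, and
$$
k!\,Q_1\cdots Q_k=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\Big(\sum_{i\in I}Q_i\Big)^k.\qedhere
$$
\end{proof}

It follows that $L_p:=L\otimes\Z_p$ is open and closed in $V\otimes\Z_p$. It therefore contains $Q^k$ for every $Q\in V_2\otimes\Z_p$, and it is stable under $\GL_2(\Z_p)$.

\begin{proposition}
\label{prop:rank}
Let $p\leq k$, and write $k=k_1p+k_0$ with $0\leq k_0<p$. Then
\begin{equation}
\label{eq:rank}
r_p\geq\begin{cases}k_1(2p-2k_0-1)&\text{if }k_1\leq k_0,\\ 2k_1(p-k_0-1)+k_0&\text{if }k_1\geq k_0.\end{cases}
\end{equation}
In particular $r_p>0$. Moreover, the image of $L$ in $\Vb$ has dimension at most $p^2+p+1$, so that $r_p\geq 2k-p^2-p$.
\end{proposition}
\begin{proof}
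For $Q\in V_2$ we have
$$
Q(X,Y)^k\equiv Q(X,Y)^{k_0}\,Q(X^p,Y^p)^{k_1}\pmod p .
$$
So the image of $L$ in $\Vb$ is a quotient of the subgroup $W\subset V_{2k_0}\otimes V_{2k_1}$ spanned by the tensors $Q^{k_0}\otimes Q^{k_1}$. Its dimension is therefore at most the rank of $W$.

Let $s=\min(k_0,k_1)$ and $t=\max(k_0,k_1)$. The $\SL_2(\C)$-representation $W\otimes\C$ is a quotient of $\mathrm{Sym}^{s+t}(V_2\otimes\C)$, whose constituents have degrees congruent to $2s+2t$ modulo $4$. By the Clebsch--Gordan formula, the constituents of $V_{2s}\otimes V_{2t}\otimes\C$ have degrees $2s+2t-2j$ with $0\leq j\leq2s$, and each occurs once. Only those with $j$ even can occur in $W\otimes\C$, hence
$$
\operatorname{rank}W\leq\sum_{i=0}^s(2s+2t-4i+1)=(s+1)(2t+1).
$$
Subtracting this from $2k+1$ gives \eqref{eq:rank}. The last assertion holds because $\Vb_2$ contains $p^2+p+1$ lines.
\end{proof}

In level one we will need slightly more than the non-vanishing of $A/pA$.

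\begin{proposition}
\label{prop:nontrivial}
If $13\leq p\leq k$, the representation $A/pA$ of $\PSL_2(\F_p)$ has a non-trivial irreducible constituent.
\end{proposition}
\begin{proof}
Suppose not. Then the simple group $\PSL_2(\F_p)$ acts through a $p$-group, hence trivially. Put $m_j=X^jY^{2k-j}$ and $h=(p-1)/2\geq6$. For $j<2k$ we have
$$
(u-1)m_{j+1}\in-(j+1)m_j+\sum_{i<j}\Z m_i .
$$
By induction on $j$, the space $A/pA$ is spanned by the $m_j$ with $j=2k$ or $j\equiv-1\pmod p$. As $t_\lambda m_j=\lambda^{2k-2j}m_j$, we need only keep those with $j\equiv k\pmod h$. We may also discard $m_k=(XY)^k$, which lies in $L$.

An index $j\leq 2k$ with $j\equiv-1\pmod p$ has the form $j=ip+p-1$ with $0\leq i\leq2k_1$, and then $j\equiv i\pmod h$. Therefore
\begin{equation}
\label{eq:upper}
r_p\leq2+\frac{2k_1}{h}\leq2+\frac{k_1}{3}.
\end{equation}
If $k_0\leq p-2$, both cases of \eqref{eq:rank} give $r_p\geq2k_1+1$, which contradicts \eqref{eq:upper}.

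Now let $k_0=p-1$. Then $k\equiv k_1\pmod h$, and $j=k$ corresponds to $i=k_1$. If $k_1<h$, no other $i$ in $[0,2k_1]$ is congruent to $k_1$ modulo $h$, and $2k\not\equiv k\pmod h$. So $r_p=0$, which is false. If $h\leq k_1\leq p-1$, then \eqref{eq:rank} gives $r_p\geq k_1$, which contradicts \eqref{eq:upper} because $k_1\geq6$. If $k_1\geq p$, then $r_p\geq2k-p^2-p\geq k_1p$, which contradicts \eqref{eq:upper} as well.
\end{proof}

\section{Classification of the cocycles vanishing on hyperbolic cycles}
\label{sec:cocycles}

Formula \eqref{eq:cycle} also defines a class in $H_1(\Gamma,L)$. In this section we fix a prime $p$ and determine the elements of $H^1(\Gamma,L^\vee)$ which kill all these classes.

An element $g=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\neq1$ of $\PSL_2(\Z_p)$ fixes the non-zero form
$$
q_g=cX^2+(d-a)XY-bY^2 .
$$
Let $Q_g\in V_2\otimes\Z_p$ be a primitive multiple of $q_g$. It is well defined up to a unit, and it extends the notation of the introduction. The line spanned by $Q_g$ depends continuously on $g\neq1$. Since $L_p$ is open, for every $g\neq1$ and $r\geq1$ there is an $m$ such that
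\begin{equation}
\label{eq:cont}
g'\neq1\quad\text{and}\quad Q_{g'}^k\in\Z_p^\times Q_g^k+p^rL_p\qquad\text{for all }g'\in gK_m .
\end{equation}

\begin{dfn}
Let $G$ be an open subgroup of $\PSL_2(\Z_p)$. We denote by $\cS(G)$ the group of continuous classes $c\in H^1(G,L^\vee)$ such that
$$
\langle c(g),Q_g^k\rangle=0\qquad\text{for all }g\in G,\ g\neq1,
$$
and by $E(G)$ the Pontryagin dual of $\cS(G)$.
\end{dfn}

The condition depends only on the class of $c$, since $g$ fixes $Q_g$. It is close to the condition of triviality on cyclic subgroups used in \cite{DZ}.

\begin{lemma}
\label{lem:hyp}
\emph{(a)} Every coset $\gamma\Delta$ of a subgroup $\Delta\subset\Gamma$ of finite index contains a hyperbolic element.

\emph{(b)} The forms $Q_\gamma^k$, with $\gamma\in\Gamma$ hyperbolic, span $L_p$ over $\Z_p$.
\end{lemma}
\begin{proof}
(a) Let $u'$ be the transpose of $u$, and choose $n\geq1$ with $u^n,u'^n\in\Delta$. If $\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the traces of $\gamma u^{nj}$ and $\gamma u'^{nj}$ are $\pm(a+d+njc)$ and $\pm(a+d+njb)$. One of these is unbounded in $j$ unless $\gamma=1$. In that case take $u^nu'^n$.

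(b) Fix an odd prime $\ell\neq p$. By the Chinese remainder theorem, every class in $V_2/p^mV_2$ contains a form $Q$ which is irreducible modulo $\ell$ and satisfies $Q(1,0)>0>Q(0,1)$. Its discriminant is positive and not a square. So $Q$ has a hyperbolic automorph, some power $\gamma$ of which lies in $\Gamma$, and $Q$ is an integer multiple of $Q_\gamma$. Hence the $\Z_p$-span of the $Q_\gamma^k$, which is closed, contains $Q^k$ for a dense set of $Q$.
\end{proof}

\begin{theorem}
\label{thm:class}
Restriction from $G_p$ to $\Gamma$ identifies $\cS(G_p)$ with the group of classes in $H^1(\Gamma,L^\vee)$ which vanish on all hyperbolic cycles.
\end{theorem}
\begin{proof}
Restriction is injective because $\Gamma$ is dense in $G_p$, and the elements of $\cS(G_p)$ kill the hyperbolic cycles by definition. Conversely, let $c:\Gamma\to L^\vee$ be a cocycle with $\langle c(\gamma),Q_\gamma^k\rangle=0$ for all hyperbolic $\gamma$.

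Since $\Gamma$ is finitely generated, $c$ takes values in the finite module $F=L^\vee[p^r]$ for some $r$. Put $\Gamma_m=\Gamma\cap K_m$. For large $m$ this group acts trivially on $F$, so that $c$ restricts to a homomorphism on it. The images $c(\Gamma_m)$ are then a decreasing sequence of subgroups of $F$. Choose $n$ so that $\Gamma_n$ acts trivially on $F$ and $c(\Gamma_m)$ equals a fixed subgroup $W$ for all $m\geq n$. We claim that $W=0$.

Let $\gamma\in\Gamma$ with $\gamma\neq1$, and let $w\in W$. Choose $m\geq n$ so that \eqref{eq:cont} holds for $g=\gamma$, and choose $\delta\in\Gamma_m$ with $c(\delta)=w$. The kernel $\Delta$ of $c|_{\Gamma_m}$ has finite index in $\Gamma$. By Lemma \ref{lem:hyp}(a) there is a hyperbolic element $\gamma'\in\gamma\delta\Delta$. It satisfies $\gamma'\in\gamma K_m$ and $c(\gamma')=c(\gamma)+\gamma w$. As $p^r$ kills $F$, the hypothesis on $c$ and \eqref{eq:cont} give
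$$
0=\langle c(\gamma)+\gamma w,\,Q_\gamma^k\rangle=\langle c(\gamma),Q_\gamma^k\rangle+\langle w,Q_\gamma^k\rangle .
$$
Taking $w=0$, we find that
\begin{equation}
\label{eq:all}
\langle c(\gamma),Q_\gamma^k\rangle=0\qquad\text{for all }\gamma\in\Gamma,\ \gamma\neq1 .
\end{equation}
It follows that every $w\in W$ is orthogonal to all the $Q_\gamma^k$. By Lemma \ref{lem:hyp}(b), $W=0$.

So $c$ factors through $\Gamma/\Gamma_n=G_p/(G_p\cap K_n)$, and it extends to a continuous cocycle on $G_p$. By \eqref{eq:cont}, \eqref{eq:all} and the density of $\Gamma$, the extension lies in $\cS(G_p)$.
\end{proof}

\section{The local term at large primes}
\label{sec:local}

We now turn to the group $\cS(G)$ for $G=\PSL_2(\Z_p)$, and prove the following.

\begin{theorem}
\label{thm:local}
If $p\geq5$ and $p>k$, then $\cS(\PSL_2(\Z_p))=0$.
\end{theorem}

By Lemma \ref{lem:polar} we have $L^\vee=V^\vee$. Call this module $M$. It is divisible and $M[p]=\Vb^\vee$, so there is an exact sequence
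\begin{equation}
\label{eq:kummer}
0\to M^G/pM^G\to\cS_1\to\cS(G)[p]\to0,
\end{equation}
where $\cS_1$ is the space of continuous classes $c\in H^1(G,\Vb^\vee)$ with $\langle c(g),Q_g^k\rangle=0$ for all $g\neq1$. As $\cS(G)$ is a $p$-primary torsion group, it is enough to show that the first map in \eqref{eq:kummer} is onto.

\subsection{The reduction to a finite group}

For $p$ odd, every element of $K_2$ is a $p$-th power in $K_1$. The map $g\mapsto q_g/p$, computed on the lift of $g$ which is congruent to $1$ modulo $p$, is a $G$-equivariant isomorphism $K_1/K_2\cong\Vb_2$. So a continuous cocycle of $G$ with values in a mod $p$ representation $R$ of $\PSL_2(\F_p)$ restricts on $K_1$ to an equivariant linear map $\Vb_2\to R$.

\begin{lemma}
\label{lem:K1}
Every cocycle whose class lies in $\cS_1$ vanishes on $K_1$.
\end{lemma}
\begin{proof}
Let $\varphi:\Vb_2\to\Vb^\vee$ be its restriction, and put $B(x,y)=\langle\varphi(x),y^k\rangle$ for $x,y\in\Vb_2$. This function is invariant under $\PSL_2(\F_p)$ and linear in $x$. The defining condition of $\cS_1$, applied to $K_1\setminus K_2$, gives $B(y,y)=0$.

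Suppose that $y$ has non-zero discriminant. Its stabiliser in $\PSL_2(\F_p)$ contains a torus of order $(p\pm1)/2\geq2$. A non-trivial element $t$ of this torus is semisimple, and $1$ is a simple eigenvalue of $t$ on $\Vb_2$. Thus $\Vb_2=\F_py\oplus(t-1)\Vb_2$. The linear form $B(\cdot,y)$ kills both summands, so it is zero.

Now fix $x$. The function $B(x,\cdot)$ is given by a homogeneous polynomial of degree $k$, and it vanishes at the rational points of $\mathbb{P}(\Vb_2)$ outside the conic of discriminant zero. The tangent line at a rational point of the conic contains $p>k$ such points, so the polynomial vanishes on the whole line. Hence $B=0$. The $y^k$ span $\Vb$ by Lemma \ref{lem:polar}, so $\varphi=0$.
\end{proof}

\subsection{The computation for the finite group}

\begin{lemma}
\label{lem:sylow}
Let $R$ be a finite mod $p$ representation of $\PSL_2(\F_p)$. A class $c\in H^1(\PSL_2(\F_p),R^\vee)$ is determined by the linear form $v\mapsto\langle c(u),v\rangle$ on $R^u$. If $v\in R^u$ satisfies $t_\lambda v=\lambda^wv$ for all $\lambda$, then $\langle c(u),v\rangle=0$ unless $p-1$ divides $w+2$.
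\end{lemma}
\begin{proof}
If $c(u)$ kills $R^u$, it lies in $(u-1)R^\vee$. Then $c$ is trivial on the Sylow subgroup $\langle u\rangle$, hence trivial. For $v\in R^u$, the function $g\mapsto\langle c(g),v\rangle$ is a homomorphism on $\langle u\rangle$, and the cocycle relation gives
$$
\langle c(t_\lambda ut_\lambda^{-1}),\,t_\lambda v\rangle=\langle c(u),v\rangle .
$$
Since $t_\lambda ut_\lambda^{-1}=u^{\lambda^2}$, the left side is $\lambda^{w+2}\langle c(u),v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:K1}, a class $c\in\cS_1$ comes from $\PSL_2(\F_p)$. The invariants of $u$ in $\F_p[X,Y]$ are generated by $Y$ and $X^p-XY^{p-1}$. As $2k\leq2p-2$, the space $\Vb^u$ is spanned by $Y^{2k}$ and, if $2k\geq p+1$, by $v=\theta Y^{2k-p-1}$.

We have $\langle c(u),Y^{2k}\rangle=0$ because $Q_u=Y^2$. By Lemma \ref{lem:sylow}, $c$ is zero if $2k<p+1$, and otherwise it is determined by $\langle c(u),v\rangle$. This number vanishes unless $p-1$ divides $2k$, which in the range $p+1\leq2k\leq2p-2$ means $k=p-1$. So $\cS_1=0$ if $k\neq p-1$, and $\dim\cS_1\leq1$ if $k=p-1$.

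Let $k=p-1$. The linear form $P\mapsto\sum_{x,y\in\F_p}P(x,y)$ on $\Vb$ is invariant, and it takes the value $1$ on $(XY)^{p-1}$. Hence $M^G\neq0$. This group is finite, because $V\otimes\Q_p$ has no coinvariants. So $M^G/pM^G\neq0$, and the first map in \eqref{eq:kummer} is onto in this case too.
\end{proof}

\begin{remark}
\label{rem:example}
The theorem fails for some smaller groups. Let $p>k\geq2$, and let $G\subset K_1$ be the preimage of a plane $\mathfrak{a}\subset K_1/K_2$. Any linear map $\varphi:\mathfrak{a}\to\Vb^\vee$ defines a cocycle on $G$. Its class lies in $\cS(G)$ as soon as the binary form $x\mapsto\langle\varphi(x),x^k\rangle$ vanishes, which amounts to at most $k+2$ linear conditions. The kernel $M^G/pM^G$ of $H^1(G,M[p])\to H^1(G,M)$ has dimension at most $2k+1$. Therefore
$$
\dim\cS(G)[p]\geq2(2k+1)-(k+2)-(2k+1)=k-1 .
$$
\end{remark}

\section{Lower bounds for the index}
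\label{sec:lower}

Here we construct elements of $C^\vee$, that is, classes in $H^1(\Gamma,V^\vee)$ which kill the hyperbolic cycles. Put
$$
D:=(A/pA)^\vee\subset V^\vee .
$$
This module is orthogonal to $L$, so the image of $H^1(\Gamma,D)$ in $H^1(\Gamma,V^\vee)$ lies in $C^\vee$. We have to show that this image is large enough.

For $\Gamma=\PSL_2(\Z)$ and $j\geq1$, formula \eqref{eq:euler} shows that $H_1(\Gamma,V_{2j})$ has rank
$$
d(j):=2j-1-2\lfloor j/2\rfloor-2\lfloor j/3\rfloor .
$$
It also shows that $\dim H^1(\Gamma,\Vb_{2j})=d(j)$ if $p\geq5$ and $2j\leq p-1$. The values of $d(1),\dots,d(6)$ are $1,1,1,1,3,1$, and $d(j+6)=d(j)+2$.

\begin{lemma}
\label{lem:noncong}
Let $p\geq13$, and let $\sigma$ be a non-trivial irreducible mod $p$ representation of $\PSL_2(\F_p)$. Some class in $H^1(\PSL_2(\Z),\sigma)$ does not extend to a continuous class on $\PSL_2(\Z_p)$.
\end{lemma}
\begin{proof}
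Write $\sigma=\Vb_{2j}\cong\Vb_{2j}^\vee$ with $2\leq2j\leq p-1$, and let $c$ be a continuous cocycle on $\PSL_2(\Z_p)$ with values in $\sigma$. Its restriction to $K_1$ is an equivariant map $\Vb_2\to\sigma$, so it vanishes if $j\neq1$. If $j=1$, then
$$
c(u^p)=(1+u+\dots+u^{p-1})\,c(u)=(u-1)^{p-1}c(u)=0 .
$$
As $u^p$ is non-zero in the irreducible module $K_1/K_2$, the restriction vanishes again.

We have $\sigma^u=\F_pY^{2j}$. By Lemma \ref{lem:sylow}, the continuous classes form a space of dimension at most one, which is zero unless $2j=p-3$. On the other hand $d(j)\geq1$ for all $j$. If $2j=p-3$, then $j=5$ or $j\geq7$, and so $d(j)\geq3$.
\end{proof}

\begin{theorem}
\label{thm:divides}
Let $\Gamma=\PSL_2(\Z)$. Then $p$ divides $|C|$ if $13\leq p\leq k$, and also if $p\leq11$ and $k>402$.
\end{theorem}
\begin{proof}
Let $13\leq p\leq k$. By Proposition \ref{prop:nontrivial}, some submodule $D'\subset D$ maps onto a non-trivial irreducible representation $\sigma$. Since $H^2$ vanishes, the class given by Lemma \ref{lem:noncong} lifts to a cocycle $c:\Gamma\to D'$. If $c$ were a coboundary in $V^\vee$, it would extend continuously to $\PSL_2(\Z_p)$, with values in $D'$. The same would then be true of its image in $\sigma$. So $c$ gives a non-zero element of $C^\vee$.

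Now let $p\leq11$, and let $R$ be the image of $L$ in $\Vb$. The image of $Z$ in
$$
H_1(\Gamma,V)\otimes\F_p\subset H_1(\Gamma,\Vb)
$$
lies in the image of $H_1(\Gamma,R)$. The dimension of $H_1(\Gamma,R)$ is at most $2\dim R$ because $\Gamma$ has two generators, and at most $\dim R$ for $p\geq5$ by \eqref{eq:euler}. As $\dim R\leq p^2+p+1$, it is at most $133$ in all cases. For $k>402$ we have $d(k)\geq k/3-1>133$, so $C\otimes\F_p\neq0$.
\end{proof}

\begin{theorem}
\label{thm:growth}
For fixed $\Gamma$ and $k\to\infty$, we have $\log|C_k(\Gamma)|\geq(\mu/6+o(1))\,k^2$.
\end{theorem}
\begin{proof}
Fix $m\geq1$ and consider the primes with $k/(m+1)<p\leq k$. All implied constants depend only on $\Gamma$ and $m$. For large $k$ these primes satisfy $p\geq5$, and $\Gamma$ maps onto $\PSL_2(\F_p)$.

By \eqref{eq:theta}, $\Vb$ has $O(1)$ irreducible constituents, and hence so does $D$. Each constituent contributes $O(1)$ to the sum over $e$ in \eqref{eq:euler}. Therefore
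$$
\dim H^1(\Gamma,D)\geq\frac{\mu}{6}\,r_p-O(1).
$$
Put $\Lambda=L+pV$, so that $V^\vee/D=\Lambda^\vee$. The kernel of $H^1(\Gamma,D)\to H^1(\Gamma,V^\vee)$ is a quotient of the finite group $(\Lambda_\Gamma)^\vee$, and it is killed by $p$. Its dimension is thus at most $\dim(\Lambda/p\Lambda)_\Gamma$. This is $O(1)$, because $\Lambda/p\Lambda$ and $\Vb$ have the same constituents.

If $k/(j+1)<p\leq k/j$, then $k_1=j$, and both cases of \eqref{eq:rank} give $r_p\geq2j((j+1)p-k-1)$. We obtain
$$
\log|C|\geq\frac{\mu}{6}\sum_{j=1}^m\ \sum_{k/(j+1)<p\leq k/j}2j\big((j+1)p-k\big)\log p-O(k).
$$
By the prime number theorem, the inner sum is asymptotic to $k^2/(j(j+1))$. The sum of $1/(j(j+1))$ over $j\leq m$ is $1-1/(m+1)$, and $m$ is arbitrary.
\end{proof}

\section{The cokernel of the hyperbolic cycles on modular curves}
\label{sec:main}

We can now put the pieces together.

\begin{theorem}
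\label{thm:main}
There is an exact sequence of finite groups
\begin{equation}
\label{eq:main}
H_2(\Gamma,A)\to\bigoplus_pE(G_p)\to C\to H_1(\Gamma,A)\to L_\Gamma\to V_\Gamma\to A_\Gamma\to 0 .
\end{equation}
If $\Gamma$ is torsion-free, then $|C|=|A|^{\mu/6}\,|V_\Gamma|\,|L_\Gamma|^{-1}\prod_p|E(G_p)|$. If $\Gamma$ is the image of a group between $\Gamma_1(N)$ and $\Gamma_0(N)$, and $\m\subset\T$ is a non-Eisenstein maximal ideal of finite index, then $C_\m\to H_1(\Gamma,A)_\m$ is an isomorphism of $\T$-modules.
\end{theorem}
\begin{proof}
We treat the three assertions in turn.

\medskip
\noindent\emph{Step 1.}
Let $E$ be the quotient of $H_1(\Gamma,L)$ by the hyperbolic cycles. It is finitely generated, and Theorem \ref{thm:class} says that $\Hom(E,\Q_p/\Z_p)=\cS(G_p)$ for every $p$. Since $\Gamma$ contains a power of $u$ and of its transpose, $G_p=\PSL_2(\Z_p)$ for all large $p$. By Theorem \ref{thm:local} we then have $\cS(G_p)=0$. So $E$ is finite, and $E=\bigoplus_pE(G_p)$.

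The hyperbolic cycles in $H_1(\Gamma,L)$ map to those in $H_1(\Gamma,V)$. Dividing by them in the homology sequence of $0\to L\to V\to A\to0$ gives \eqref{eq:main}. The groups $L_\Gamma$ and $V_\Gamma$ are finite because $k\geq1$, so all the terms are finite.

\medskip
\noindent\emph{Step 2.}
If $\Gamma$ is torsion-free, it is free of rank $1+\mu/6$. Then $H_2(\Gamma,A)=0$ and $|H_1(\Gamma,A)|=|A|^{\mu/6}|A_\Gamma|$. The formula follows by taking the alternating product of the orders in \eqref{eq:main}.

\medskip
\noindent\emph{Step 3.}
The homology sequence of $0\to L\to V\to A\to0$ is Hecke equivariant, and $Z$ is Hecke stable (\cite{BS2}, Section 3.2). The kernel of $C\to H_1(\Gamma,A)$ is the image of $H_1(\Gamma,L)$, and its cokernel embeds in $L_\Gamma$. Let $p$ be the residue characteristic of $\m$. We will find an $n$ such that $T_\ell-\ell-1$ kills the $p$-parts of this kernel and cokernel for all primes $\ell\equiv1\pmod{Np^n}$. Since $\m$ is not Eisenstein, one of these operators lies outside $\m$, and the result follows. The argument is the usual one showing that congruence classes are Eisenstein, as in \cite{Rib}.

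Choose continuous cocycles representing the elements of the finite group $\cS(G_p)$. Choose $r$ so that $p^r$ kills their values and $L_\Gamma\otimes\Z_p$. Then choose $n$ so that these cocycles vanish on $G_p\cap K_n$, and so that every integer matrix congruent to $1$ modulo $p^n$ acts trivially on $L/p^rL$.

Let $\ell\equiv1\pmod{Np^n}$ and $\alpha=\left(\begin{smallmatrix}1&0\\0&\ell\end{smallmatrix}\right)$. The group $\Gamma'=\Gamma\cap\alpha^{-1}\Gamma\alpha$ has index $\ell+1$ in $\Gamma$, and $T_\ell=\Cor\circ\,\alpha_*\circ\Res$, where $\Res$ is the transfer to $\Gamma'$. For $\gamma\in\Gamma'$ we have $\alpha\gamma\alpha^{-1}\equiv\gamma\pmod{p^n}$, and $\alpha$ acts trivially on $L/p^rL$. So for each of our cocycles $c$ and each $x\in H_1(\Gamma,L)$,
$$
\langle c,T_\ell x\rangle=\langle c,\Cor\Res x\rangle=(\ell+1)\langle c,x\rangle .
$$
By Theorem \ref{thm:class}, $(T_\ell-\ell-1)x$ is zero in $E\otimes\Z_p$, hence in $C\otimes\Z_p$. In the same way $T_\ell=\Cor\Res=\ell+1$ on $L_\Gamma\otimes\Z_p$.
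\end{proof}

\begin{corollary}
If $p\geq5$, $p>k$ and $G_p=\PSL_2(\Z_p)$, then the hyperbolic cycles generate $H_1(\Gamma,V)\otimes\Z_p$. For $\Gamma=\PSL_2(\Z)$, a prime $p\geq13$ divides $|C|$ if and only if $p\leq k$, and for $k>402$ this holds for every prime.
\end{corollary}
\begin{proof}
In the first assertion $A\otimes\Z_p=0$ by Lemma \ref{lem:polar}, and $E(G_p)=0$ by Theorem \ref{thm:local}. So $C\otimes\Z_p=0$ by \eqref{eq:main}. The second assertion follows from the first and Theorem \ref{thm:divides}.
\end{proof}

The theorem also tells us which systems of Hecke eigenvalues occur in $C$, and how often.

\begin{corollary}
Let $\Gamma$ be the image of a group between $\Gamma_1(N)$ and $\Gamma_0(N)$, let $p\geq5$, and let $\T$ be generated by the $T_\ell$ with $\ell\nmid Np$. For a non-Eisenstein maximal ideal $\m$ of residue characteristic $p$, we have
$$
\length C_\m=\sum_\sigma\,[A\otimes\Z_p:\sigma]\cdot\length H_1(\Gamma,\sigma)_\m,
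$$
where $\sigma$ runs over the irreducible mod $p$ representations of $\GL_2(\F_p)$. If $k\geq p^4$, then $C_\m\neq0$ whenever $H_1(\Gamma,V)_\m\neq0$.
\end{corollary}
\begin{proof}
On finite continuous $\Z_p[\GL_2(\Z_p)]$-modules we have $H_2(\Gamma,\cdot)=0$, and $H_0(\Gamma,\cdot)_\m=0$ by the argument of Step 3. So $H_1(\Gamma,\cdot)_\m$ is exact, which gives the formula.

If $H_1(\Gamma,V)_\m\neq0$, then $H_1(\Gamma,\sigma)_\m\neq0$ for some constituent $\sigma=\Vb_r\otimes\det^s$ of $\Vb$. Comparing central characters gives $r+2s\equiv2k\pmod{p-1}$. By \eqref{eq:theta}, $\Vb$ has a filtration whose quotients include $I_{2k-j(p+1)}\otimes\det^j$ for $0\leq j<\lfloor2k/(p+1)\rfloor$. Evaluation embeds $\sigma$ in each of these with $j\equiv s\pmod{p-1}$. Hence $\sigma$ occurs at least $\lfloor2k/(p^2-1)\rfloor$ times in $\Vb$. For $k\geq p^4$ this exceeds $p^2+p+1$, so by Proposition \ref{prop:rank} it occurs in $A/pA$.
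\end{proof}

\begin{remark}
An integer matrix of determinant $p$ has rank one modulo $p$. It therefore sends every element of $\Vb$ to a multiple of the $2k$-th power of a linear form, and so it maps $A$ into $pA$. Thus $T_p$ is nilpotent on $H_1(\Gamma,A)\otimes\Z_p$, in agreement with the theorem of \cite{BS2} that $C$ has no ordinary part.
\end{remark}

\begin{remark}
Take $\Gamma=\PSL_2(\Z)$ and $k=p\geq5$, so that the weight is $2p+2$. Here $p$ kills $A\otimes\Z_p$ by Lemma \ref{lem:polar}, and the image of $L$ in $\Vb$ is the copy of $\Vb_2$ spanned by $X^{2p}$, $X^pY^p$ and $Y^{2p}$. The space $H_1(\Gamma,\Vb_2)$ is a line, on which the Hecke operators act as on the Eisenstein series of weight $4$. So for every non-Eisenstein $\m$ of residue characteristic $p$ we have $C_\m=H_1(\Gamma,\Vb)_\m$, that is,
$$
Z_\m=p\,H_1(\Gamma,V)_\m .
$$
\end{remark}

\begin{thebibliography}{BS2}

\bibitem[AS]{AS} A. Ash and G. Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

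\bibitem[BS1]{BS1} H. Bekki and R. Sakamoto, \emph{Harder's denominator problem for $\SL_2(\Z)$ and its applications}, 2025.

\bibitem[BS2]{BS2} H. Bekki and R. Sakamoto, \emph{$p$-ordinary part of hyperbolic cycles on modular curves}, arXiv:2603.21945, 2026.

\bibitem[DZ]{DZ} R. Dvornicich and U. Zannier, \emph{Local-global divisibility of rational points in some commutative algebraic groups}, Bull. Soc. Math. France \textbf{129} (2001), 317--338.

\bibitem[Glo]{Glo} D. J. Glover, \emph{A study of certain modular representations}, J. Algebra \textbf{51} (1978), 425--475.

\bibitem[GM]{GM} W. M. Goldman and J. J. Millson, \emph{Eichler--Shimura homology and the finite generation of cusp forms by hyperbolic Poincar\'e series}, Duke Math. J. \textbf{53} (1986), 1081--1091.

\bibitem[Kat]{Kat} S. Katok, \emph{Closed geodesics, periods and arithmetic of modular forms}, Invent. Math. \textbf{80} (1985), 469--480.

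\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, Modular forms (Durham, 1983), Horwood, Chichester, 1984, 197--249.

\bibitem[Rib]{Rib} K. A. Ribet, \emph{Congruence relations between modular forms}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, Warsaw, 1984, 503--514.

\bibitem[Shi]{Shi} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

\end{thebibliography}

\end{document}
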